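# Analyticity of temperature crossovers in facilitated models of supercooled liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the dynamical crossovers of the simplest facilitated models of supercooled liquids conceal no singularity. For the Fredrickson-Andersen (FA) model in any dimension, and for the East chain, the equilibrium correlators, persistence function and four-point susceptibility are analytic in temperature at every $T>0$, uniformly in time. Mean relaxation times are therefore analytic, and we show that the spectral gap of the East chain is analytic too. The proofs use a transformation that changes the temperature of mobile regions and leaves immobile ones untouched. We also find a limit to this smoothness. The asymptotic decay rate of the probability that a cell has never been updated is analytic for the FA model in $d\ge2$. In $d=1$ it has a true singularity, a sharp onset of bubble-dominated decay, at a concentration of excitations between $3/4$ and $0.934$.

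## I. Introduction

Our purpose is to decide whether the crossovers between dynamical regimes in facilitated models of glass formers can hide a singularity. Berthier and Garrahan [1] used these models to argue that the onset temperature $T_o$, and the temperature $T_c$ extracted from fits to mode coupling theory (MCT), reflect only gradual changes in the population of defects. We prove a strong form of this claim for the dynamics, in all dimensions, and we locate a case in which smoothness does break down.

The rest of this section reviews earlier work and states the results. Section II constructs the transformation on which the proofs rest. Section III applies it to dynamical correlators, and Section IV to decay rates at the longest times. Section V collects the conclusions.

### A. Crossovers without singularities...

In the picture of Refs. [1,2], a trajectory of a cold liquid consists of immobile "bubbles" bounded by lines of defects. Reference [1] obtained closed formulas for several landscape quantities of the FA chain [3], and these are visibly smooth at $T_o$ and $T_c$. For the relaxation time the evidence was weaker: simulations that interpolate between a mean-field law at high temperature and a diffusive law at low temperature.

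Rigorous results go part of the way. The East chain [4] and the FA model in any dimension have a positive spectral gap at every $T>0$, and their persistence functions decay exponentially [5,6]. Much is known about the growth of time scales as $T\to0$ [7], and recent work has turned to relaxation far from equilibrium [8].

### B. ... and what remains unproved

*(i) Weak singularities.* A positive gap excludes a diverging relaxation time. It does not exclude a kink, or an essential singularity produced by rare large bubbles. Analyticity at a fixed time is elementary, but the domain obtained in that way shrinks as time grows. Relaxation times require control of all times at once.

*(ii) Phase coexistence.* The concern is a real one. At every temperature these models lie on a first-order transition between active and inactive trajectories [9,10], so an arbitrarily weak bias can change their state completely.

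*(iii) General theorems do not apply.* Gap stability for frustration-free operators requires that local zero modes be locally indistinguishable [11]. Here equilibrium and the empty state are both local zero modes. The exponentially local flows of Ref. [12] require weak coupling.

We know of no earlier proof of analyticity at all temperatures. From this literature we borrow the idea of a quasi-local flow [13], the use of nested projectors to obtain a relative bound [11], and norms that grow exponentially with volume [12,14]. The new ingredient is an explicit flow adapted to the kinetic constraint.

### C. Models and results

Each cell $i\in\mathbb Z^d$ is excited ($n_i=1$) or not ($n_i=0$), and carries a Poisson clock of rate one. If the clock rings while $\mathcal C_i=1$, the cell is *updated*: $n_i$ is set to 1 with probability $c$ and to 0 with probability $p=1-c$. The constraints are

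$$\mathcal C_i=1-\prod_{j\sim i}(1-n_j)\quad\text{(FA)},\qquad \mathcal C_i=n_{i+1}\quad\text{(East chain)}.\tag{1}$$

All averages are taken in equilibrium, where cells are independent with concentration $c$. In Ref. [1], $c=(1+e^{1/T})^{-1}$, so analyticity in $c$ implies analyticity in $T$. We allow every $c\in(0,1)$.

For a finite set $A$, let $P_A(t)$ be the probability that no cell of $A$ has flipped up to time $t$, and $Q_A(t)$ the probability that none has been updated. We write $P$ and $Q$ when $A=\{0\}$. Thus $P$ is the usual persistence function. Dynamic heterogeneity is measured by

$$G_j(t)=P_{\{0,j\}}(t)-P(t)^2,\qquad \chi_4(t)=\sum_jG_j(t).\tag{2}$$

**Theorem 1.** *Consider the FA model in any dimension, or the East chain. For every $c_0\in(0,1)$ there are $a>0$ and a complex disc around $c_0$ with the following property. The connected two-time correlators of local observables, $P(t)$, $Q(t)$ and $\chi_4(t)$ extend holomorphically to the disc, and are bounded there by $Ce^{-at}$ for all $t\ge0$. In particular, integrated correlation times and all moments of the persistence time are real analytic on $(0,1)$.*

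**Theorem 2.** *Let $\lambda(c)=-\lim_{t\to\infty}t^{-1}\ln Q(t)$.*

*(a) For the East chain, $\lambda$ equals the spectral gap and is real analytic on $(0,1)$.*

*(b) For the FA chain there is a real analytic function $I$ on $(0,1)$ such that $\lambda=2I$ for $c\le3/4$ and $\lambda<2I$ for $c\ge(2+\sqrt3)/4$. Hence $\lambda$ is singular at some $c_*\in[3/4,(2+\sqrt3)/4]$.*

*(c) For the FA model in $d\ge2$, $\lambda$ is real analytic on $(0,1)$.*

## II. Physical picture of a change of temperature

A change of temperature reweights every cell, while the cost of maintaining a bubble comes only from its walls. For a large bubble the naive perturbation therefore exceeds the operator being perturbed. However, the empty interior of a bubble does not feel the temperature at all. We build a transformation that maps one equilibrium state to another and leaves empty regions alone. After it, only the walls are perturbed.

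### A. Zero modes

Write $c=\sin^2\theta$. For one cell let $\omega=\cos\theta\,|0\rangle+\sin\theta\,|1\rangle$ and $\omega^\perp=\partial_\theta\omega$. Let $\nu_i=1-\omega\omega^T$ act on cell $i$, and let $\Omega=\bigotimes_i\omega$. The symmetrized master operator is

$$H=\sum_ih_i,\qquad h_i=\mathcal C_i\nu_i,\tag{3}$$

and $\langle f(0)f'(t)\rangle=\Omega^Tfe^{-tH}f'\Omega$. Transposes keep these expressions holomorphic in $\theta$. Norms and the product $(u,v)$ are the usual Hermitian ones. We fix $\theta_0\in(0,\pi/2)$. Constants $C$ may depend on $\theta_0$, $d$ and the observables, but not on volume or time.

Until Section IV, the system is a finite box $\Lambda$ with permanently excited exterior. We use two published facts, valid for some $g=g(c)>0$.

**(E)** The East model on any finite interval with an excited right boundary has gap at least $g$ [5,6].

**(F)** The FA model on any finite connected set with unexcited exterior, restricted to non-empty configurations, has gap at least $g$ [15].

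For a box $B\subset\Lambda$, let $H_B$ be the sum of the $h_i$ over $B$, with the cells of $\Lambda\setminus B$ counted as unexcited. Let $Z_B$ project on its kernel. Call $B$ *open* if one of its cells is facilitated by the exterior of $\Lambda$. At $\theta_0$,

$$\sum_{i\in B}h_i\ \ge\ H_B\ \ge\ g\,(1-Z_B),\tag{4}$$

and the zero modes are as follows.

- If $B$ is open, the only one is $\Omega_B$. Split $B$ into rows ending on an open face and apply (E) to each.
- For the FA model with $B$ not open, they are $\Omega_B$ and the empty state $\varnothing_B$, by (F).
- For the East chain with $B$ not open, they are $\varnothing_B$ and the states $\psi_m$, $m\in B$. In $\psi_m$, cell $m$ is excited, the cells to its left are in state $\omega$, and those to its right are empty. This follows from (E), since the rightmost excitation is frozen.

### B. A flow that ignores bubbles

Let $i+k$ be the cell $k$ steps to the right of $i$ along the first axis. Put $\phi_k=\omega^\perp\otimes(\cos\theta\,|0\rangle)^{\otimes(k-1)}$ and

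$$K_{i,k}=\Big[\phi_k(\omega^{\otimes k})^T-\omega^{\otimes k}\phi_k^T\Big]\,n_{i+k},\qquad K=\sum_{i\in\Lambda}\sum_{k\ge1}K_{i,k}.\tag{5}$$

The bracket acts on cells $i,\dots,i+k-1$. The sum over $k$ stops at the first exterior cell, where $n=1$. The operator $K$ is antisymmetric, and every term with $i+k\in\Lambda$ annihilates the empty state.

Since $\phi_k^T\omega^{\otimes k}=0$ and $(1-n)\omega=\cos\theta|0\rangle$,

$$K_{i,k}\Omega=n_{i+k}\prod_{0<l<k}(1-n_{i+l})\;\Omega^{(i)},$$

where $\Omega^{(i)}$ is $\Omega$ with $\omega^\perp$ at cell $i$. The prefactor says that the first excitation to the right of $i$ is at distance $k$, so it sums to one. Hence $K\Omega=\partial_\theta\Omega$.

Define $U(\theta)$ by $\partial_\theta U=KU$ and $U(\theta_0)=1$. It is entire, and

$$U^T=U^{-1},\qquad U(\theta)\Omega_0=\Omega(\theta),\tag{6}$$

where $\Omega_0=\Omega(\theta_0)$. We write $\tilde O=U^{-1}OU$ for any operator $O$.

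### C. Locality at complex temperatures

We have $\|K_{i,k}\|\le2\|\omega\|^{k+1}|\cos\theta|^{k-1}$. On a small disc around $\theta_0$ this is at most $Ce^{-3\kappa k}$, for some $\kappa>0$. Therefore

$$\sum_{(i,k):\ j\in\operatorname{supp}K_{i,k}}e^{2\kappa(k+1)}\sup_\theta\|K_{i,k}(\theta)\|\le J\tag{7}$$

for a constant $J$ independent of $j$ and $\Lambda$.

For an operator given as a sum $O=\sum_XO_X$ of terms with supports $X$, let $\|O\|_s=\sum_Xe^{s|X|}\|O_X\|$. Only overlapping terms contribute to a commutator, and we assign to it the union of their supports. For $0\le s'<s\le2\kappa$,

$$\|[O,K]\|_{s'}\le2J\sum_X|X|e^{s'|X|}\|O_X\|\le\frac{2J}{e(s-s')}\|O\|_s .$$

Descending from $2\kappa$ to $\kappa$ in $m$ equal steps bounds an $m$-fold commutator by $m!\,(2J/\kappa)^m\|O\|_{2\kappa}$. In the Dyson series of $\tilde O$, this commutator is integrated over a simplex of volume $|\theta-\theta_0|^m/m!$. So, on a disc of radius $\rho\le\kappa/4J$ independent of $\Lambda$,

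$$\|\tilde O\|_\kappa\le2\|O\|_{2\kappa}.\tag{8}$$

### D. Only the walls are perturbed

Fix $i$. For $r\ge1$ let $B_r$ be the cube of radius $r$ around $i$, intersected with $\Lambda$, and let $Z_r=Z_{B_r}$ at $\theta_0$. We claim that on the disc

$$\|\tilde h_iZ_r\|=\|Z_r\tilde h_i\|\le Ce^{-\kappa r}.\tag{9}$$

The equality holds because both operators are symmetric. Let $\tilde h_i^{(r)}$ collect the terms of the Dyson series supported in $B_r$. All supports are connected and contain $i$, so (8) gives $\|\tilde h_i-\tilde h_i^{(r)}\|\le Ce^{-\kappa r}$. It suffices to bound $\tilde h_i^{(r)}$ on the zero modes.

*Equilibrium.* By (6), $\tilde h_i\Omega_0=0$. Hence $\|\tilde h_i^{(r)}\Omega_{B_r}(\theta_0)\|\le Ce^{-\kappa r}$. This settles the case of open $B_r$.

*The empty state.* If $B_r$ is not open, every factor in every term of $\tilde h_i^{(r)}$ annihilates $\varnothing_{B_r}$. The overlap of $\varnothing_{B_r}$ with $\Omega_{B_r}(\theta_0)$ is at most $\cos\theta_0<1$, so the two bounds extend to the span. This settles the FA model.

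*The East states.* If $B_r$ is not open, $\tilde h_i^{(r)}=U_r^{-1}h_iU_r$, where $U_r$ is generated by the terms of $K$ supported in $B_r$. A term $K_{j,k}$ with $j+k>m$ annihilates $\psi_m$. The remaining terms sum to $\partial_\theta\psi_m$ by the calculation of Section II B, with cell $m$ playing the role of the boundary. Thus $U_r\psi_m(\theta_0)=\psi_m(\theta)$, which $h_i$ annihilates. This completes the proof of (9).

The $Z_r$ decrease to $\Omega_0\Omega_0^T$, which $\tilde h_i$ annihilates on both sides. Put $Z_0=1$ and $\Delta_r=Z_{r-1}-Z_r$. By (8) and (9),

$$\|\Delta_r\tilde h_i\Delta_s\|\le Ce^{-\kappa\max(r,s)}\le Ce^{-\kappa(r+s)/2}.$$

The Cauchy-Schwarz inequality then gives

$$|(u,\tilde h_iv)|\le C\Big(\sum_re^{-\kappa r/2}\|\Delta_ru\|^2\Big)^{1/2}\Big(\sum_se^{-\kappa s/2}\|\Delta_sv\|^2\Big)^{1/2}.$$

By (4), $\|\Delta_ru\|^2\le g^{-1}\sum_{j\in B_r}(u,h_j(\theta_0)u)$. Now sum over $i$, noting that each cell lies in at most $(2r+1)^d$ cubes of radius $r$. With $\mathcal D(u)=(u,H(\theta_0)u)$, we obtain $|(u,\tilde Hv)|\le C\sqrt{\mathcal D(u)\mathcal D(v)}$ on the whole disc. The Schwarz lemma turns this into our central estimate,

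$$\big|\big(u,[\tilde H(\theta)-H(\theta_0)]v\big)\big|\le C\,|\theta-\theta_0|\sqrt{\mathcal D(u)\mathcal D(v)},\tag{10}$$

uniformly in $\Lambda$.

## III. Quantitative consequences

We now prove Theorem 1. A disc in $\theta$ contains the image of a disc in $c$, so we keep working with $\theta$.

### A. Dynamical correlators

By (6), the connected correlator of two local observables is

$$\Omega_0^T\tilde f\,\big[e^{-t\tilde H}-\Omega_0\Omega_0^T\big]\,\tilde f'\,\Omega_0 .\tag{11}$$

The orthogonal complement of $\Omega_0$ is invariant under $\tilde H$. Shrink the disc so that $C|\theta-\theta_0|\le1/2$ in (10). On that complement we then have $\operatorname{Re}(u,\tilde Hu)\ge\mathcal D(u)/2\ge g\|u\|^2/2$. The bracket in (11) thus has norm at most $e^{-gt/2}$, and (8) bounds $\tilde f$ and $\tilde f'$.

For real $\theta$ and fixed $t$, the correlator converges as $\Lambda\uparrow\mathbb Z^d$, because information travels at finite speed [16]. By Vitali's theorem it converges on the whole disc, to a holomorphic limit bounded by $Ce^{-gt/2}$.

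### B. Persistence and relaxation time

Removing the flips, or the updates, of the cells in $A$ gives

$$P_A(t)\ \text{ or }\ Q_A(t)=\Omega^Te^{-t(H+W_A)}\Omega,\tag{12}$$

where

$$W_A=\sin\theta\cos\theta\sum_{i\in A}\mathcal C_i\sigma_i^x\qquad\text{or}\qquad W_A=\sum_{i\in A}\mathcal C_i(1-\nu_i),$$

respectively. Take $1\le|A|\le2$. The operator $H+W_A$ conserves the $n_i$ with $i\in A$. In a sector where these are fixed, $(u,W_Au)\ge0$ and $|(\Omega,u)|^2\le\max(c,p)\|u\|^2$. Therefore, at $\theta_0$,

$$H+W_A\ge g'\equiv g\min(c,p).$$

It follows that $\mathcal D(u)+\|u\|^2\le C\,(u,[H+W_A]u)$ at $\theta_0$.

By (8) and the Schwarz lemma, $\|\tilde W_A(\theta)-W_A(\theta_0)\|\le C|\theta-\theta_0|$. Together with (10), this gives

$$\operatorname{Re}\,(u,[\tilde H+\tilde W_A]u)\ge g'\|u\|^2/2$$

on a disc independent of $\Lambda$ and of the positions of the cells in $A$. Hence $|P_A|$ and $|Q_A|$ are at most $e^{-g't/2}$ there. Vitali's theorem again gives the infinite volume limit.

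The mean persistence time $\int_0^\infty P\,dt$ is therefore analytic, and so are the higher moments $k\int_0^\infty t^{k-1}P\,dt$. The same holds for integrated correlation times.

### C. Dynamic heterogeneity

We have just shown that $|G_j(t)|\le2e^{-g't/2}$ on the disc. For real $\theta$ there is also spatial decay. The persistences of cells $0$ and $j$ can be correlated only through a chain of successive clock rings covering half the distance between them. For $t\le a_1|j|$, with $a_1$ small, such a chain has probability at most $Ce^{-a_1|j|}$. For larger $t$ we use the decay in time. So $|G_j(t)|\le Ce^{-a_2|j|}$ on the real diameter of the disc, for some $a_2>0$ and all $t$.

Apply the two-constants theorem of complex analysis to the upper and lower half-discs. On a smaller disc, where the diameter has harmonic measure at least $1/2$, it gives $|G_j(t)|\le Ce^{-a_2|j|/2}$. The geometric mean of this bound and the time decay is

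$$|G_j(t)|\le Ce^{-a(|j|+t)}\tag{13}$$

for some $a>0$. Thus $\chi_4$ and all spatial moments of $G_j$ are holomorphic and decay exponentially in time. This completes the proof of Theorem 1.

The proof is unchanged for any translation-invariant nearest neighbour rate $\mathcal C_i$ that vanishes exactly when the FA constraint does, since (4) changes only by a constant. It therefore covers the asymmetric chains of Ref. [17], which show a fragile-to-strong crossover.

## IV. Interpretation of the longest times

Theorem 1 does not imply that $\lambda$ is analytic, because complex zeros of $Q(t)$ may approach the real axis as $t\to\infty$. The outcome depends on whether the slowest mode is an isolated level.

### A. Isolated levels

We use the following uniform version of analytic perturbation theory [18].

**Lemma.** *Let $M_L=H+W_L$ act on boxes $\Lambda_L$ and be symmetric and non-negative for real $\theta$. Suppose that $\tilde W_L$ is holomorphic and uniformly bounded on a disc around $\theta_0$. Suppose that the lowest eigenvalue of $M_L$ converges to $\mu(\theta)$ for real $\theta$, and that at $\theta_0$ the second eigenvalue is at least $\mu(\theta_0)+\delta$, with $\delta>0$ independent of $L$. Then $\mu$ is analytic at $\theta_0$.*

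*Proof.* Put $S=(M_L(\theta_0)+1)^{1/2}$. By (10) and the Schwarz lemma for $\tilde W_L$,

$$\|S^{-1}[\tilde M_L(\theta)-M_L(\theta_0)]S^{-1}\|\le C|\theta-\theta_0|.$$

For large $L$, the circle $|\zeta-\mu(\theta_0)|=\delta/2$ is at distance at least $\delta/4$ from the spectrum of $M_L(\theta_0)$. On it, $S[M_L(\theta_0)-\zeta]^{-1}S$ is uniformly bounded. The Neumann series shows that no eigenvalue crosses the circle for $\theta$ in a disc independent of $L$. The single enclosed eigenvalue is holomorphic and bounded, and by continuity it remains the lowest one for real $\theta$. Vitali's theorem concludes. ∎

On infinite sets of cells we work in $L^2$ of the equilibrium measure, where $\Omega$ is the constant function. Local vectors, equal to $\omega$ outside a finite set, form a core [16], so we test inequalities on them. From now on $H_\Gamma$ has unexcited exterior, and $E_\Gamma$ projects all cells of $\Gamma$ on $\omega$. If $\Gamma$ is a disjoint union of half-lines, pointing right in the East case, then (E) gives

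$$H_\Gamma\ge g\,(1-E_\Gamma).\tag{14}$$

The dynamics on such a set is ergodic, also with an excited boundary, so its semigroup is positivity improving. This property survives adding a bounded function or subtracting a bounded positivity preserving operator. For the resulting operator $M$ we use two standard facts.

- If the bottom of the spectrum is an eigenvalue, it is simple (Theorem XIII.44 of Ref. [19]).
- The bottom of the spectrum is the decay rate of $\Omega^Te^{-tM}\Omega$, because $(u,e^{-tM}u)\le\|u\|_\infty^2\,\Omega^Te^{-tM}\Omega$ for bounded functions $u$.

### B. Real space description of a wall

Consider either chain, and let $R=H_{[1,\infty)}+c\,n_1$. This operator describes a half-line that is forbidden to excite cell 0.

Decompose a real vector $f$ according to the position $X\ge1$ of the first excitation, and let $f_X$ be the state of the cells to its right, relabelled $1,2,\dots$. The wall at $X$ moves left at rate $c$. It moves right at rate $p$ if the next cell is excited. Hence

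$$(f,Rf)=\sum_X\big(f_X,[H^++c+p\,n_1]f_X\big)-2\sqrt{cp}\sum_X(f_X,Vf_{X+1}).\tag{15}$$

Here $H^+$ is the half-line operator with an excited left boundary, and $Vu=|1\rangle\otimes u$ is an isometry with $VV^T=n_1$. In the frame of the wall this suggests

$$\hat H=H^++\big(\sqrt c-\sqrt p\,V\big)\big(\sqrt c-\sqrt p\,V^T\big),\qquad I=\inf\operatorname{spec}\hat H .\tag{16}$$

The quantity $I$ is the cost per unit time of a stalled wall. It is akin to the dynamical surface tension of Ref. [10].

We have $\inf\operatorname{spec}R=I$. In one direction, given $f$, put $u=(\sum_Xf_X^2)^{1/2}$ pointwise. The triangle and Cauchy-Schwarz inequalities give $(u,\hat Hu)\le(f,Rf)$, so $R\ge I$. In the other direction, given a unit vector $u$, take $f_X=u/\sqrt\ell$ at $\ell$ consecutive positions and zero elsewhere. Then

$$(f,Rf)\le(u,\hat Hu)+1/\ell.\tag{17}$$

Since these positions may start at $X=2$, increasing the coefficient of $n_1$ in $R$ leaves the bottom of the spectrum at $I$.

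### C. Absence of singularity in the cost of a wall

We show first that $I$ is an isolated eigenvalue. Let $\mathcal F_L$ be the finite-dimensional space of vectors in state $\omega$ beyond cell $L$. Take a unit vector $u\perp\mathcal F_L$, and build $f$ as in (17) with $1\le X\le\ell$.

Choose a block $[x,y]\subset(\ell,L]$ with $y-x=k$, and let $R_x=H_{[1,x]}+c\,n_1$. Then $R\ge R_x+H_{[y,\infty)}$. We have four bounds:

$$\begin{aligned}H_{[y,\infty)}&\ge I-c\,n_y,&\qquad H_{[y,\infty)}&\ge g\,(1-E_{[y,\infty)}),\\ R_x&\ge I-c\,\nu_x,& R_x&\ge g\ \text{ on non-empty states.}\end{aligned}\tag{18}$$

The first is $R\ge I$, and the second is (14). The third is $R\ge I$ restricted to $\mathcal F_x$. For the fourth, attach $m$ empty cells on the left. The expectation of $R_x$ becomes that of $H_{[1-m,x]}$, and the overlap with the zero modes vanishes as $m\to\infty$, so (4) applies.

Let $\Pi$ project on configurations with no excitation strictly between $x$ and $y$. It commutes with all operators in (18). The vector $f$ has an excitation in $[1,x]$, and $E_{[y,\infty)}f=0$ because $u\perp\mathcal F_L$. Use the first and fourth bounds on $\Pi f$, and the other two on $(1-\Pi)f$:

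$$(f,Rf)\ge I+g-\|\Pi n_yf\|^2-\|(1-\Pi)\nu_xf\|^2 .\tag{19}$$

With $Z=Z_{[x,y]}$, the list of zero modes in Section II A gives $(1-\Pi)\nu_xZ=0$ and $\|\Pi n_yZ\|^2\le p^{k-1}$. The two error terms thus sum to at most $2p^{k-1}+3\|(1-Z)f\|^2$.

Take $L=\ell+N(k+1)$, so that there are $N$ disjoint blocks. By (4), one of them has $\|(1-Z)f\|^2\le(f,Rf)/(gN)$. Therefore

$$\Big(1+\frac3{gN}\Big)\Big[(u,\hat Hu)+\frac1\ell\Big]\ge I+g-2p^{k-1}.$$

For large $k$, $N$ and $\ell$, we get $\hat H\ge I+g/2$ on the orthogonal complement of $\mathcal F_L$. By the min-max principle, $I$ is an isolated eigenvalue, and by positivity it is simple.

Next we apply the Lemma to the restriction of the form $\hat H$ to $\mathcal F_L$, now with $L\to\infty$. Its lowest eigenvalue tends to $I$, and by min-max its second eigenvalue stays a fixed distance above $I$. It differs from the box operator $H$ on $[1,L]$ by local terms at the two ends, which (8) controls, and by $-\sqrt{cp}\,(V_L+V_L^T)$. Here $V_L$ contracts cell $L$ with $\omega^T$, shifts the other cells to the right, and inserts $|1\rangle$.

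It remains to bound $\tilde V_L$. Let $U'$ be the flow for $L-1$ cells, and put $U_1=1\otimes U'$ and $U_2=U'\otimes1$. Then $V_LU_2=U_1V_L$. The generator $K_s$ of $U_s$ differs from $K$ only by terms touching one end, so $\|K-K_s\|_{2\kappa}\le2J$. The operator $Y_s=U_s^{-1}U$ obeys

$$\partial_\theta Y_s=U_s^{-1}(K-K_s)U_s\,Y_s .$$

By (8) for the flow $U_s$, we get $\|Y_s^{\pm1}\|\le e^{4J\rho}$. Hence $\tilde V_L=Y_1^{-1}V_LY_2$ is uniformly bounded, as is its transpose. The Lemma shows that **$I$ is real analytic on $(0,1)$ for both chains**.

For the East chain, the position $j$ of the leftmost cell with $\nu_j=1$ is conserved (compare Ref. [20]). These sectors span the complement of $\Omega$. In each of them $H$ reduces to a translate of $H_{[1,\infty)}+n_1$, whose spectrum starts at $I$. So the spectral gap is $I$.

The cells to the right of the origin evolve autonomously, so $Q(t)$ is the expectation in $\Omega$ of $e^{-t(H_{[1,\infty)}+n_1)}$. In this model $Q$ is thus the normalized spin autocorrelation, and $\lambda=I$. This proves Theorem 2(a).

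### D. Sharp onset in the FA chain

In the FA model, fixing $n_0=1$ in (12) only adds facilitation. Hence, in any dimension, $\lambda$ is the bottom of the spectrum of

$$M^0=H_{\mathbb Z^d\setminus\{0\}}+\mathcal C_0 .$$

For $d=1$ this is $H_-+H_++\mathcal C_0$, where $H_\pm$ act on the two half-lines.

Two trial vectors give upper bounds. A stalled wall on each side, with $n_{\pm1}=0$, gives $\lambda\le2I$. The vector $\Omega$ gives $\lambda\le1-p^2<1$.

For a lower bound, note that $H_+$ is non-negative, satisfies $H_+\ge I-cn_1$, and commutes with $n_{-1}$. The same holds with the sides exchanged. Therefore

$$M^0\ge(1-n_{-1})(I-cn_1)+(1-n_1)(I-cn_{-1})+\mathcal C_0 .$$

The right side takes the values $2I$, $I+p$ and $1$, according to whether zero, one or two neighbours are excited. Thus

$$\min(2I,\,I+p,\,1)\le\lambda\le\min(2I,\,1-p^2).\tag{20}$$

Equation (16) also bounds $I$. Using the trial vector $\Omega$ for one bound and $\|V\|=1$ for the other,

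$$I\le c\,(1-\sqrt p)^2,\qquad I\ge1-2\sqrt{cp}\quad\text{for }c\ge\tfrac12 .\tag{21}$$

For $c\le3/4$ we get $I\le3/16<p$, so $\lambda=2I$. For $c\ge(2+\sqrt3)/4$ we get $2I\ge1>\lambda$.

Let $c_*=\inf\{c:\lambda<2I\}$. If $\lambda$ were analytic at $c_*$, it would equal the analytic function $2I$ in a neighbourhood of $c_*$, contradicting the definition. This proves Theorem 2(b).

The singularity has a direct meaning. The two-cell function $Q_{\{0,1\}}$ decays at rate $2I$ for every $c$. Indeed, two unexcited cells decouple the two walls, and an excited cell replaces one wall by a cost of at least $1\ge I$. So $2I-\lambda$ is the decay rate of the conditional probability that the neighbour of a surviving cell has also survived. Below $c_*$ this rate is zero, as for a cell inside a bubble. At high concentration it is positive, and cells survive alone.

Singular relaxation rates are known in exactly solvable reaction-diffusion chains and from eigenvalue crossings [21]. We are not aware of an earlier example in the FA model.

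### E. Absence of onset in higher dimensions

For $d\ge2$, the walls of a large bubble are too costly for this to happen. Let

$$M=H+\mathcal C_0(1-\nu_0)+n_0\ \ge H .$$

Its sector $n_0=0$ is $M^0$, and the other sector lies above $\lambda+1$. We show that $\lambda$ is isolated.

Let $B_j$ be the cube of radius $j$ around the origin, $S_j$ its outermost shell, and $\Gamma_j$ the complement of $B_{j+1}$. Let $M_j\ge0$ be the operator $M$ on $B_j$ with unexcited exterior. Then $M\ge M_j+H_{\Gamma_j}$. Restricting $M\ge\lambda$ to vectors in state $\omega$ outside $B_j$ gives $M_j\ge\lambda-\sum_{i\in S_j}\nu_i$. The projector $\Pi_j=E_{S_{j+1}}$ commutes with both sides of this last inequality.

Take a unit vector $u$ orthogonal to all vectors in state $\omega$ outside $B_{2N}$. For $N\le j<2N$, Eq. (14) then gives

$$(u,Mu)\ge\lambda+g-\lambda\|(1-\Pi_j)u\|^2-\sum_{i\in S_j}\|\Pi_j\nu_iu\|^2 .\tag{22}$$

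We average the two errors over $j$.

*First error.* Because $d\ge2$, every cell of $S_{j+1}$ lies on an axis-parallel line whose maximum-norm distance from the origin is exactly $j+1$. Different shells therefore give different lines. In the basis that diagonalizes the $\nu_i$, this shows that

$$\sum_j(1-\Pi_j)\le\sum_{\rm lines}(1-E_{\rm line})\le(d/g)H,$$

where the last step is (14). The average of the first error is at most $C(u,Mu)/N$.

*Second error.* Let $B$ be the cube of radius $k\le N$ around $i\in S_j$. It contains at least $k$ cells of $S_{j+1}$. The operator $\Pi_j\nu_i$ annihilates $\Omega_B$, and has norm at most $p^{k/2}$ on $\varnothing_B$. By (4),

$$\|\Pi_j\nu_iu\|^2\le Cp^k+\frac2g\sum_{l\in B}(u,h_lu).$$

The average of the second error is at most $CN^{d-1}p^k+Ck^d(u,Mu)/N$.

With $k=\lceil\ln^2N\rceil$ and $N$ large, (22) gives $(u,Mu)\ge\lambda+g/2$ on a subspace of finite codimension. So $\lambda$ is an isolated eigenvalue, and it is simple by positivity.

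Finally, consider $M$ on $B_L$ with excited exterior. It dominates the restriction of $M$ to vectors in state $\omega$ outside $B_L$, and agrees with $M$ on vectors in state $\omega$ outside $B_{L-1}$. Its lowest eigenvalue therefore tends to $\lambda$, while its second stays a fixed distance above. The Lemma proves Theorem 2(c).

## V. Conclusions

We have shown that, in the right frame, a change of temperature in a facilitated model perturbs only the walls of bubbles. This gives the following picture.

- In the FA model in any dimension, and in the East chain, the mean persistence time, integrated correlation times and $\chi_4$ are analytic at every $T>0$. Neither $T_o$ nor $T_c$ carries a singularity of any order in these quantities, including an essential one.

- The inverse spectral gap of the East chain is analytic at every $T>0$.

- In the model of Ref. [1], where $c<1/2$, the ultimate decay of $Q$ is set by two bubble walls at *every* temperature, and its rate $2I$ is analytic. The temperature $T_o$ is not where this mechanism starts.

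- A sharp onset does exist in the FA chain, at $3/4\le c_*<0.934$. If the excited state is $w$-fold degenerate, so that $c=w/(w+e^{1/T})$, it occurs at a finite positive temperature for every $w\ge14$. It leaves no singularity in mean relaxation times, and it is absent for $d\ge2$.

Several questions remain open. We have not determined the value of $c_*$, the nature of its singularity, or whether it is the only one. In the FA model, Theorem 2 concerns $Q$ only, and we have not settled the analyticity of the spectral gap or of the asymptotic decay rate of $P$. Extending Theorem 1 to the East model in $d\ge2$, or to cooperative models, would require a flow that respects their much larger families of blocked states.
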